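# Locating the state-dependent mobility edge of the quantum East model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work indicates that product states of the quantum East model are easy to simulate with tensor networks below an energy density called the state-dependent mobility edge. We prove bounds on both sides of this edge deep in the localized phase, $s\gg1$. Below density $1/W$, the bond dimension obeys a time-independent bound until $t\approx e^{2Ws}$. For large odd $W$ this time is optimal. Isolated excitations spaced by $W$ or $W+1$ sites become a gas of nearly free fermions at $t_W=((W-1)!)^2e^{2Ws}$. The bond dimension of every accurate matrix product state then grows exponentially in $t/t_W$, up to $\exp(cW^3)$. This lower bound holds in arbitrarily long chains and at every energy density. The edge therefore descends with time as $2s/\ln t$, and there is no energy density below which a polynomial bound holds uniformly in $s$.

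---

After a quench, a generic spin chain builds up entanglement at a constant rate [1], and tensor-network simulations soon become too costly. Kinetic constraints can postpone this by many orders of magnitude. A slow exponential is hard to tell from a power law in finite-time data, which raises a question: when does a constrained model stop being easy to simulate?

We address it for the quantum East model, whose slow dynamics and non-thermal eigenstates were studied in Refs. [2–4]. Badbaria, Pancotti, Singh, Marino and Valencia-Tortora [5] found numerically that the bond dimension of many product states grows polynomially below a certain energy density and exponentially above it. They traced the easy states to small, well-separated clusters of excitations, and argued that these remain easy for a time at least exponential in the separation. Their data did not decide whether the edge for randomly sampled states survives in long chains.

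The closest analytical work concerns effective Hamiltonians. The particle-conserving East model [6] with range $r$ freezes below density $1/(r+1)$ [7]. Marić, Paljk and Zadnik [8] used a large-coupling expansion and numerics to identify a hierarchy of frozen states in the XPX and Fredrickson–Andersen models. We control such an expansion for the East Hamiltonian at arbitrary order, and solve the dynamics that sets in when the frozen states melt. To our knowledge this gives the first rigorous exponential lower bound on the bond dimension in this model.

### Summary of results

(i) Below density $1/W$, product states are easy until $t\approx e^{2Ws}$ (Theorem 1).

(ii) For large odd $W$, states with gaps $W$ and $W+1$ need a bond dimension exponential in $t/t_W$, over a window of order $W^3t_W$ (Theorem 2). These states meet the criteria for easiness in Ref. [5].

(iii) At fixed large $s$ and any energy density, this exponential growth occurs for almost all randomly sampled product states as the chain length tends to infinity (Corollary 3).

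All three results require large $s$. They do not cover the values $s\lesssim1.5$ simulated in Ref. [5].

## I. Measure of complexity

For $0<\epsilon<1/2$, let $\chi_\epsilon(t)$ be the smallest bond dimension of an open-boundary matrix product state (MPS) within norm distance $\epsilon$ of the evolved state. A lower bound on $\chi_\epsilon$ applies to every MPS algorithm.

Initial states are configurations $\eta$ in the occupation basis. Their mean energy equals their number of excitations, so we identify the energy density with the density $\rho$. The symbols $c,C$ denote positive constants that may change from line to line.

## II. Model

On sites $0,\dots,N$, with site $0$ occupied, we take

$$H=\mathcal N-J\sum_{j=1}^N(F_j^++F_j^-),\qquad F_j^\pm=n_{j-1}\sigma_j^\pm,\qquad J=e^{-s}.$$

Here $\mathcal N=\sum_jn_j$ and $\sigma^+$ creates an excitation. This is twice the Hamiltonian of Ref. [5], with a free right end.

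### A. Effective Hamiltonian

A *word* is a product of flips $F_j^\pm$. We use the expansion of Refs. [9,10] in the following form, proved in Appendix A.

**Lemma 1.** On a chain with $\ell$ dynamical sites and $C\ell J\le1/2$, there is an anti-Hermitian $S$ with $e^SHe^{-S}=\mathcal N+D$ such that:

(a) $e^{\pm S}-1$ and $D$ are sums of words. The coefficients of the words of length $k$ have absolute sum at most $(C\ell J)^k$.

(b) Every word in $D$ has $n$ creations and $n$ annihilations, for some $n$ called its *order*, and flips exactly the sites of an interval $I$. Its coefficient is $J^{2n}$ times a real number that depends only on the sequence of signs.

(c) Let $\Delta_j$ be the net number of creations after $j$ flips. If $\Delta_j\neq0$ for $0<j<2n$, the coefficient is $-J^{2n}/\prod_{0<j<2n}\Delta_j$.

A word acts only if the site just left of $I$, its *anchor*, is occupied. Suppose it leaves $k$ initially occupied sites empty. Every other site of $I$ receives a creation, so

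$$n\ \ge\ |I|-k\ \ge\ \#\{\text{empty sites in }I\}.\tag{1}$$

### B. Comparison with Hilbert space fragmentation

Fix an integer $W$ and process the excitations one at a time. An excitation at $x$ covers the first $W$ uncovered sites at or to the right of $x$, where sites beyond $N$ are allowed. As in the classical parking problem [11], the final covered set does not depend on the order. We call its maximal intervals *$W$-clusters*.

**Lemma 2.** A word of $D$ with order $n<W$ acts, together with its anchor, inside one $W$-cluster, and it preserves the covered set.

*Proof.* Process first the anchor $x$ and the $m$ excitations in $I$. By (1), the $j$-th of these lies at or before $x+j+W-1\le x+jW$. They therefore cover exactly $[x,x+(m+1)W-1]$, which contains $I$. The same holds after the word has acted, and the other excitations are unchanged. ∎

The orders below $W$ thus fragment the Hilbert space, with the threshold density $1/W$ that Ref. [7] found for range $W-1$.

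## III. State-dependent mobility edge

### A. Role of energy density

**Theorem 1.** Let $W\ge2$.

(a) If the longest $W$-cluster of $\eta$ has $\ell$ sites, then $\chi_\epsilon(t)\le2^{\ell/2}$ whenever $CNJ+t(CNJ)^{2W}\le\epsilon$.

(b) Fix $\rho<1/W$, $\beta>0$ and $0<\delta<1$, and occupy sites independently with probability $\rho$. There is an $\alpha$ such that, for all large $s$ and $2\le N\le e^{\beta s}$, with probability at least $1-1/N$,

$$\chi_\epsilon(t)\le N^\alpha\qquad\text{for all }0\le t\le e^{(2W-\delta)s}.$$

Since $\beta$ is arbitrary, the chain in (b) may be much longer than the light cone.

*Proof.* (a) By Lemma 1, dropping $e^{\pm S}$ and all orders $n\ge W$ costs at most $CNJ+t(CNJ)^{2W}$. By Lemma 2, the remaining evolution keeps the state a product over clusters.

(b) Divide the chain into blocks, ending a block as soon as $q$ consecutive sites are uncovered. The constant $q$ is fixed below.

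A cluster of length at least $m$ needs $m/W$ excitations among its first $m$ sites. By the Chernoff bound, cluster lengths have an exponential tail. After each cluster, the next $q$ sites are empty with a fixed positive probability, independently of the past. Block lengths therefore have an exponential tail too. With probability at least $1-1/N$, all of them are at most $\ell=\alpha\ln N$.

Evolve one block in isolation, and let $E$ be its last covered site. One flip changes $E$ by at most $W$, and the orders below $W$ commute with $E$. We use an exponential weight as in Ref. [12], with

$$\lambda=\frac{\delta s}{4W^2},\qquad\theta=C\ell Je^{\lambda W}.$$

Conjugation by $e^{\lambda E}$ increases the norm of a word of length $k$ by at most $e^{\lambda Wk}$. Lemma 1 then gives

$$\|e^{\lambda E}e^{-iH_{\rm block}t}e^{-\lambda E}\|\le C\exp(2t\theta^{2W})\le C',$$

because $t\theta^{2W}\le(C\ell)^{2W}e^{-\delta s/2}$ and $\ell\le\alpha\beta s$.

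Let $y$ be the last site of a block other than the final one. Initially $E\le y-q$, whereas $n_y=1$ forces $E\ge y$. Hence $\|n_y\psi_{\rm block}(t)\|\le Ce^{-\lambda q}$. Blocks interact only through $Jn_y\sigma^x_{y+1}$, so the true state is within $CNte^{-\lambda q}$ of the product of the block states. This tends to zero if $q\ge4W^2(\beta+2W+1)/\delta$. The product has bond dimension at most $2^{\ell/2}\le N^\alpha$. ∎

### B. Role of spatial structure

Place excitations at $0=x_0<x_1<\dots<x_M$, with gaps $w_i=x_i-x_{i-1}$. Choose the gaps independently, equal to $W+1$ with probability $p$ and to $W$ otherwise. Leave all other sites up to $L=(M+3)(W+1)$ empty. We call this configuration a *pattern*, and set

$$\gamma_a=\frac1{((a-1)!)^2},\qquad t_W=\frac1{\gamma_WJ^{2W}},\qquad\tau=\frac t{t_W}.$$

**Theorem 2.** For each $p\in(0,1)$ there are positive constants $c,C,\kappa,\epsilon_0$ with the following property. Let $W\ge C$ be odd, $s\ge CW\ln W$ and $M=\lfloor\kappa W^3\rfloor$. With probability at least $1-1/M$, the pattern satisfies

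$$\boxed{\ \ln\chi_{\epsilon_0}(t)\ \ge\ c\,\frac t{t_W}-C\ln W\qquad\text{for }0\le t\le cW^3t_W\ }\tag{2}$$

for every $N\ge L$ and every initial state of the sites beyond $L$.

The proof occupies the next two subsections.

### C. Hard rods at finite energy density

Call a configuration of $M+1$ excitations *admissible* if $x_i\le i(W+1)$ for all $i$. For odd $a\le W$, let $\mathcal R_a$ be the span of the admissible configurations whose gaps are all at least $a$. Write $g_i=w_i-a$ and $g_{M+1}=\infty$. On $\mathcal R_a$ define

$$h_a=r_aZ-B,\qquad Z=\#\{i:g_i=0\},\qquad B=\sum_{i=1}^M(b_i+b_i^\dagger).\tag{3}$$

The operator $b_i$ moves $x_i$ one site to the right, taking $(g_i,g_{i+1})=(0,m)$ to $(1,m-1)$ for $m\ge1$. It annihilates all other configurations.

The couplings $r_a$ are computed in Appendix B. They begin with $r_1=2$ and $r_3=34/3$, and obey

$$\max(2,a^3/10)\le r_a\le2a^3.\tag{4}$$

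**Proposition 1.** There is an absolute constant $C_1$ such that the following holds if $W$ is odd and $J\le L^{-C_1W}$. For a configuration $\eta\in\mathcal R_W$ and any state $\psi_>$ of the sites beyond $L$, up to a phase,

$$\big\|e^{-iHt}(\eta\otimes\psi_>)-e^{-ih_W\tau}\eta\otimes\psi_>(t)\big\|\le L^{C_1W}J(1+\tau).$$

Here $\psi_>(t)$ evolves in isolation.

The proof is in Appendix C. Its mechanism is that two nearby excitations resonate between the gaps $(1,2)$, or $(3,4)$, and so on. For odd $W$, shortening a gap below $W$ creates such a pair. The energy of that pair is much larger than the amplitude for creating it, so the excitations behave as rods of length $W$.

### D. From fermions to bond dimension

*Proof of Theorem 2.* Write $h=h_W$ and $r=r_W$, and take $\tau\le M/30$. By (4), $M\le10\kappa r$. For $C$ large enough, the error in Proposition 1 is at most $\kappa$.

**Step 1: fermions.** Let $\mathcal X$ be the span of the configurations with all $g_i\in\{0,1\}$. Split $B=B_0+B_++B_-$ according to the change in $Z$. The term $B_0$ exchanges a neighboring $0$ and $1$, and preserves $\mathcal X$. Put

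$$\Omega=\frac{B_--B_+}r+\frac{[B_-+B_+,B_0]}{r^2}.$$

We have $[Z,B_\pm]=\pm B_\pm$, and nested commutators of these operators contain $O(M)$ bounded terms. Taylor's formula gives

$$e^\Omega he^{-\Omega}=rZ-B_0+\frac{[B_+,B_-]}r+O(M/r^2),\qquad\|\Omega\|\le CM/r.$$

Away from the right end, $B_-$ annihilates $\mathcal X$ and $B_+$ acts as $(1,1)\to(0,2)$. Only the reverse move can follow. On $\mathcal X$ we therefore have $[B_+,B_-]=-\sum_ig_ig_{i+1}$, plus a boundary term of norm $O(1)$.

By Duhamel's formula, $e^{-ih\tau}\eta$ is within $C(M/r+\tau/r+\tau M/r^2)\le C\kappa$ of $\phi=e^{-ih'\tau}\eta$, up to a phase. In terms of Jordan–Wigner fermions with $g_i=c_i^\dagger c_i$,

$$h'=-\sum_i(c_i^\dagger c_{i+1}+\text{h.c.})-\frac1r\sum_ig_ig_{i+1}.$$

**Step 2: correlations.** Let $\mathsf C_{ij}=\langle\phi|c_j^\dagger c_i|\phi\rangle$, and let $\mathsf C^0$ be the same matrix for the free evolution. For $c(f)=\sum_if_ic_i$,

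$$\Big\|\Big[\sum_ig_ig_{i+1},c(f)\Big]\Big\|=\Big\|\sum_if_i(g_{i-1}+g_{i+1})c_i\Big\|\le4\|f\|_2.$$

To see this, sum over even and odd $i$ separately; in each sum the occupations commute with all the $c_i$ present. Duhamel's formula for $c(f)$ then yields $\|\mathsf C-\mathsf C^0\|\le8\tau/r$.

Let $\Gamma$ be the block of $\mathsf C^0$ with $i\le m<j$, where $m=\lfloor M/2\rfloor$. Appendix D shows that, with probability at least $1-1/M$, its trace and Hilbert–Schmidt norms obey

$$\|\Gamma\|_1\le2\tau,\qquad\|\Gamma\|_2^2\ge c_1\tau\qquad\text{for }C\ln M\le\tau\le M/30,\tag{5}$$

with $c_1=p(1-p)/200$.

**Step 3: a witness.** Define $O=\sum_{i\le m<j}(\overline{\Gamma_{ij}}\,c_j^\dagger c_i+\text{h.c.})$, so that $\|O\|=\|\Gamma\|_1$. Appendix D also shows that every unit vector of Schmidt rank $R$ across the cut at $m$ satisfies

$$\ln(\sqrt2R)\ge2\langle O\rangle-2\|\Gamma\|_2^2.\tag{6}$$

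If that vector is within $\epsilon'$ of $\phi$, Step 2 gives $\langle O\rangle\ge2\|\Gamma\|_2^2-4\tau(8\tau/r+\epsilon')$. Hence $\ln(\sqrt2R)\ge c_1\tau$, provided $8\tau/r+\epsilon'\le c_1/8$.

**Step 4: back to the spins.** Take an MPS of bond dimension $\chi$ within $\epsilon_0$ of the true state. Contract it with $\psi_>(t)$, project onto $\mathcal X$ and normalize. The result is within $\epsilon'=2\epsilon_0+C\kappa$ of $\phi$, up to a phase.

Fix a value $y$ of $x_m$. The projector onto $\mathcal X$ with $x_m=y$ factorizes across the physical bond $(y,y+1)$, and its two factors encode the two halves of the fermion chain. There are at most $M+1$ values of $y$, so $R\le(M+1)\chi$.

Choosing $\kappa$ and $\epsilon_0$ small gives (2) in the range (5). At earlier times the right side of (2) is negative. ∎

### E. A unifying picture

The excitations of a pattern have density close to $1/(W+p)$, which can lie anywhere between $1/(W+1)$ and $1/W$. The $W$-clusters are the runs of gaps equal to $W$, and typically have length $O(W\ln W)$. Theorem 1(a) therefore applies to the same states as Theorem 2, and its exponent $2W$ cannot be improved for large odd $W$.

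The onset is in fact known more precisely. For $N=L$, Proposition 1 and $\|B\|\le2M$ give

$$\chi_{\epsilon_0}=1\ \text{ for }t\le cW^{-3}t_W,\qquad\chi_{\epsilon_0}\ge e^{c'W^3}\ \text{ at }t=cW^3t_W.$$

As $s\to\infty$, the transition thus occurs at $\ln t\simeq2s\lfloor1/\rho\rfloor$. At low density this places the edge at $\rho^\star(t)\simeq2s/\ln t$.

**Corollary 3.** Fix a large $s$ and any $\rho\in(0,1)$, and occupy sites independently with probability $\rho$. Take $p=1/2$ and the largest $W$ allowed by Theorem 2. With probability tending to one as $N\to\infty$, the bound (2) holds for $\chi_{\epsilon_0/2}$. In particular, at $t=cW^3t_W$,

$$\chi_{\epsilon_0/2}(t)\ge t^{\,c's/\ln^2s}.$$

*Proof.* Fix a pattern satisfying (2), and a large integer $k$. With probability tending to one, the pattern occurs somewhere preceded by $k$ empty sites.

Evolve everything to the left of the pattern in isolation. Let $P_j$ project onto configurations with an excitation at or beyond the $j$-th of these empty sites, and set $P_0=1$. The front advances one site per flip, so $\frac d{dt}\|P_j\psi\|\le J\|P_{j-1}\psi\|$. Decoupling the left part therefore costs at most $(Jt)^{k+1}/(k+1)!$. For large $k$ this is below $\epsilon_0/2$ throughout the window.

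Contracting with the left state, we may apply Theorem 2. Finally, $W\asymp s/\ln s$ and $\ln t\le CWs$, while $\ln\chi\ge c'W^3$. ∎

## IV. Discussion and perspectives

At large $s$, the easy regime reported in Ref. [5] exists, and it ends at a time that we have determined. Small, well-separated clusters do not guarantee a polynomial bound uniform in $s$. Any such bound must have an exponent of at least order $s/\ln^2s$, however low the energy density. For randomly sampled states, exponential growth appears at every density once the chain is long enough.

Three questions remain open. At fixed $s$ our exponential window is finite, so we make no claim about $t\to\infty$. We prove sharpness for the patterns, and not for independently sampled states just above the edge in the regime of Theorem 1(b). For even $W$ the hard-rod reduction fails, because a gap $W$ resonates with $W-1$, and we have no matching lower bound on those steps.

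## Appendix A: Proof of Lemma 1

Treat $-J\sum_jF_j^\pm$ as two letters of a free algebra, with sum $X$. Give a series the norm $\sum_w|c_w|z^{|w|}$, where $z$ is a small absolute constant. Commuting with $\mathcal N$ multiplies a string of letters by its net charge. Let $\Pi$ keep the strings of nonzero charge.

For $Y=\Pi Y$, let $S=\Pi S$ solve $[\mathcal N,S]=Y$, so that $\|S\|\le\|Y\|$. With $\varphi(x)=(e^x-1)/x$,

$$e^S(\mathcal N+X)e^{-S}=\mathcal N+D,\qquad D=e^{\operatorname{ad}S}X-\varphi(\operatorname{ad}S)Y.$$

The condition $\Pi D=0$ reads

$$Y=\Pi\big[e^{\operatorname{ad}S}X-(\varphi(\operatorname{ad}S)-1)Y\big].$$

On the ball $\|Y\|\le4z$, the right side is $X+O(z^2)$ and has Lipschitz constant $O(z)$. Iteration from zero converges to a real Hermitian series of nested commutators. Expanding each letter over $\ell$ sites gives (a).

Now give each site its own coupling. Flips on non-adjacent sites commute, so in a nested commutator every monomial in the couplings with disconnected support has coefficient zero. This gives (b).

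For (c), put $U=e^{-S}$, so that $[\mathcal N,U]+XU=UD$. Take a string with no neutral proper initial segment, and compare coefficients along its initial segments. Only the full string can appear in $D$. The coefficients in $U$ therefore obey $\Delta_jU_j=-U_{j-1}$ for $j<2n$, and the coefficient in $D$ is $U_{2n-1}$. ∎

## Appendix B: Two excitations

In Appendices B and C, $O^*(J^k)$ means a norm of at most $L^{CW}J^k$, with $C$ absolute. We assume $J\le L^{-C_1W}$ with $C_1$ much larger. Orders above $W$ contribute $O^*(J^{2W+2})$ by Lemma 1, and we drop them. The remaining terms have at most $L^{CW}$ nonzero entries per row and column. For products of boundedly many such operators, $O^*$ can be checked entry by entry.

Let $e_0$ be the diagonal element of $D$ for an isolated excitation. Let $G_{ab}$ be the matrix of $D-2e_0$ for two excitations, indexed by their gap. It is real and symmetric.

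**Matrix elements.** For $a<b\le W+1$,

$$G_{ab}=-\frac{\gamma_aJ^{2(b-1)}}{(b-a)!\,(b-a-1)!}+O^*(J^{2b}).\tag{7}$$

Indeed, by (1) the lowest order is $b-1$, with $I=[1,b]$. Sites $a$ and $b$ are flipped once and all others twice. The constraint then forces the following structure. Two sequences are interleaved:

- create $1,\dots,a-1$;
- create $a+1,\dots,b$, then annihilate $b-1,\dots,a+1$.

Afterwards $a,\dots,1$ are annihilated. All intermediate $\Delta_j$ are positive, so Lemma 1(c) applies.

The sum of $\prod_j\Delta_j^{-1}$ over interleavings is the product of its values for the two sequences, by induction on the last step. These values are $1/(a-1)!$ and $1/[(b-a)!(b-a-1)!]$. The final descent contributes another $1/(a-1)!$, which proves (7).

On the diagonal, intervals shorter than $a$ cancel against $2e_0$, so $G_{aa}=O^*(J^{2a})$. At order $a$, the only word creates $1,\dots,a-1$, flips $a$ twice and retraces its steps. Its central value of $\Delta$ is $a-2$, against $a$ for the subtracted word. For odd $a$ this gives

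$$G_{aa}=d_aJ^{2a}+O^*(J^{2a+2}),\qquad d_a=-\frac{2\gamma_a}{a(a-2)}.$$

**Eliminating short gaps.** Fix an odd $a\ge3$ and restrict $G$ to gaps at most $a$. Let $\underline b$ be the largest odd integer not exceeding $b$, and put $\Sigma=\operatorname{diag}(J^{\underline b})$. Then $\Sigma^{-1}G\Sigma^{-1}=\hat G+O^*(J^2)$. Up to symmetry, the nonzero entries of $\hat G$ are

$$\hat G_{b,b+1}=-\gamma_b\ \ (\text{all }b),\qquad\hat G_{bb}=d_b,\quad\hat G_{b,b+2}=-\gamma_b/2\ \ (b\text{ odd}).$$

Use the subscript $<$ for gaps below $a$. The even–even block of $\hat G_<$ vanishes, and its odd–even block is bidiagonal with nonzero diagonal. Since $\gamma_{b+1}\le\gamma_b$, back-substitution gives $\|\hat G_<^{-1}\|\le W^{CW}$. Let $u$ solve $(\hat Gu)_b=0$ for $b<a$, with $u_a=1$. A Neumann series gives

$$G_<^{-1}=O^*(J^{-2(a-2)}),\qquad-(G_<^{-1}G_{<,a})_b=J^{a-\underline b}\big(u_b+O^*(J^2)\big).\tag{8}$$

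We define $r_a=(\hat Gu)_a/\gamma_a=u^T\hat Gu/\gamma_a$, and $r_1=d_1=2$.

The even rows give $u_b=-u_{b+2}/b^2$ for odd $b$. They also show that the even components drop out of $u^T\hat Gu$. With $\omega_b=\gamma_{b-1}u_b^2/\gamma_{a-1}$, what remains is

$$r_a=(a-1)^2\Big[2\omega_3+\sum_{b=3,5,\dots,a}\omega_b\Big(1-\frac2{b(b-2)(b-1)^2}\Big)\Big].$$

Here $\omega_a=1$, and $\omega_{b-2}/\omega_b=(b-3)^2/(b-2)^2$ lies between $(b-4)/(b-2)$ and $1$. Hence $(b-2)/(a-2)\le\omega_b\le1$, and

$$\frac{5(a-1)^4}{24(a-2)}\le r_a\le\frac{(a-1)^2(a+3)}2.$$

This proves (4). The last row of $\hat Gu$ also gives $|u_{a-1}|\le Ca$.

## Appendix C: Proof of Proposition 1

We eliminate the scales one after another, in the spirit of nested Schrieffer–Wolff transformations [13]. Put $D'=D-(M+1)e_0$ on the sites $[0,L]$. For every odd $a\le W$ we construct a map $V_a$, from $\mathcal R_a$ into the span of the admissible configurations, such that

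$$V_a=1+O^*(J^2),\qquad\mathcal E_a:=D'V_a-J^{2a}\gamma_ah_a=O^*(J^{2a+2}).\tag{9}$$

For $a=1$ take $V_1=1$. By (1), order one consists of the hop $110\leftrightarrow101$ with amplitude $-J^2$ and an energy $2J^2$ per adjacent pair, besides the subtracted constant. This is $J^2h_1$. Now let $a\ge3$.

**Pair decomposition.** Let $G_i$ act by $G$ on the gap $w_i$, moving only $x_i$ and omitting moves that reach $x_{i+1}$. The words anchored at $x_{i-1}$ act as in the two-body problem unless their interval contains $x_{i+1}$. By (1), $D'$ therefore differs from $\sum_iG_i$ only at orders

$$n\ge\min_i(w_i+w_{i+1})-2.\tag{10}$$

On $\mathcal R_a$ these orders are at least $a+1$, and can be neglected in (9).

**First correction.** Let $\mathcal S$ be the span of the admissible configurations with exactly one gap $w_i<a$, and with $w_i+w_{i+1}\ge2a-1$. Let $\Phi$ act on $\mathcal S$ by applying $G_<$ to the short gap. It is a direct sum of copies of $G_<$. By (7) and (10), $D'=\Phi+O^*(J^{2a-2})$ on $\mathcal S$.

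On $\mathcal R_a$, up to $O^*(J^{2a+2})$, the operator $D'$ equals $J^{2a}(d_aZ-\gamma_aB)+T$, where $T$ maps into $\mathcal S$. The moves in $T$ shorten a gap $a$ or $a+1$ below $a$, or take $(a,a)$ to $(a+1,a-1)$. Only the moves that shorten a gap $a$ exceed $O^*(J^{2a})$.

Set $\zeta=-\Phi^{-1}T$. By (8),

$$\zeta\eta=J^2\sum_{i:\,w_i=a}\ \sum_{b\in\{a-2,a-1\}}u_b\,\eta^{i,b}+O^*(J^4),$$

where $\eta^{i,b}$ is $\eta$ with $x_i$ moved so that $w_i=b$. In $D'(1+\zeta)$, the term $\Phi\zeta$ cancels $T$. The only other contributions not already $O^*(J^{2a+2})$ come from terms of order $a-1$ acting on $\eta^{i,b}$. There are three kinds.

1. Particle $i$ returns to gap $a$. This changes $d_aZ$ into $(\hat Gu)_aZ=\gamma_ar_aZ$.
2. A particle $j\notin\{i,i+1\}$ with $w_j=a$ moves to a gap $b'<a$.
3. A term allowed by (10) acts. This requires $a=3$ and $(w_{i-1},w_i)=(3,1)$. By (1), the only such move is $0011\to1100$, which produces the gaps $(1,1)$.

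**The remaining sources are non-resonant.** Assign to a configuration of kind 2 the level $e=\underline{b'}\le a-2$, and to one of kind 3 the level $e=1$. It lies in $\mathcal R_e$. Under $h_e$, only particles with gap $e$ or $e+1$ can move, and we call these active.

If $j\ne i-1$, then $w_j+w_{j+1}$ and $w_i+w_{i+1}$ are both at least $2a$. Particles $j+1$ and $i+1$ never become active. The invariant block of $h_e$ consists of one or two independent copies of

$$\begin{pmatrix}r_e&-1\\-1&0\end{pmatrix}.$$

The eigenvalues $\mu_\pm$ of one copy have product $-1$ and sum $r_e$. Two copies have eigenvalues $2\mu_\pm$ and $r_e$.

If $j=i-1$, then $w_j+w_{j+1}=a+b$. The block is again a single copy, unless $e=b=a-2$. In that case, and for kind 3, two adjacent particles are active and the next one never is. The block is the path

$$(g_{i-1},g_i):\quad(0,2)-(1,1)-(1,0)-(0,1)-(0,0),$$

with hopping $-1$ and diagonal $(r_e,0,r_e,r_e,2r_e)$. Its determinant is $-4r_e(r_e^2-1)$.

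Since $r_e\ge2$, every block is invertible, with inverse of norm at most $Cr_e$.

**Second correction.** We have shown that

$$D'(1+\zeta)=J^{2a}\gamma_a\Big(h_a+\sum_{e<a}\Xi_e\Big)+O^*(J^{2a+2}),$$

where $\Xi_e$ maps into the blocks just listed. Each row and column of $\Xi_e$ has $O(M^2)$ nonzero entries. By (7) and $|u_b|\le CW$, they are at most $CW^{2(a-e)+1}$. Hence $\|h_e^{-1}\Xi_e\|\le L^{C(a-e)}$. Define

$$V_a=1+\zeta-\sum_{e<a}J^{2(a-e)}\frac{\gamma_a}{\gamma_e}\,V_e\,h_e^{-1}\Xi_e.$$

The sources $\Xi_e$ cancel, and $V_a=1+O^*(J^2)$. The relative errors $\varepsilon_a=\|\mathcal E_a\|/(\gamma_aJ^{2a+2})$ obey

$$\varepsilon_a\le L^{CW}+\sum_{e<a}L^{C(a-e)}\varepsilon_e.$$

By induction $\varepsilon_a\le L^{CW}(2L^C)^a$. This proves (9) with a constant independent of $a$.

**Dynamics.** Consider

$$\tilde\psi(t)=e^{-i(M+1)(1+e_0)t}\,e^{-S}V_We^{-ih_W\tau}\eta.$$

By (9), it solves the Schrödinger equation on $[0,L]$ up to $O^*(J^{2W+2})$. Occupying site $L$ from an admissible configuration takes at least $3(W+1)$ flips, so Lemma 1(a) gives $\|n_L\tilde\psi\|=O^*(J^{2W+2})$. The coupling to the sites beyond $L$ is thus equally small. Duhamel's formula and $e^{-S}V_W=1+O^*(J)$ complete the proof. ∎

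## Appendix D: Fermionic estimates

**Proof of (5).** Let $\mathsf h$ be the one-particle hopping matrix, so that $\mathsf C^0=e^{-i\mathsf h\tau}\operatorname{diag}(g)\,e^{i\mathsf h\tau}$ with $g$ the initial occupations. Hopping within each half multiplies $\Gamma$ by unitaries. The central bond adds to $\dot\Gamma$ a term of trace norm at most $2$. Therefore $\|\Gamma\|_1\le2\tau$, and $\|\Gamma\|_2^2$ is $4$-Lipschitz in $\tau$.

Let $\mathsf P$ project onto the right half, and put $\mathsf Q=e^{i\mathsf h\tau}\mathsf Pe^{-i\mathsf h\tau}$ and $q_i=|\mathsf Q_{i,i+1}|^2$. Then

$$\|\Gamma\|_2^2=\tfrac12\|[\operatorname{diag}(g),\mathsf Q]\|_2^2\ge\sum_i(g_i-g_{i+1})^2q_i.\tag{11}$$

A direct computation gives

$$\frac d{d\tau}\sum_i\operatorname{Im}\mathsf Q_{i,i+1}=\mathsf Q_{11}-\mathsf Q_{MM}.$$

A particle starting at distance $d\ge12\tau$ from the other half reaches it with amplitude at most $\sum_{k\ge d}(2\tau)^k/k!\le2^{1-d}$. For $\tau\le M/30$, the derivative above is therefore $-1$ up to an error exponentially small in $M$. The same bound shows that bonds farther than $12\tau$ from the cut contribute negligibly.

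For large $\tau$, at most $25\tau$ bonds thus carry a total $\sum|\mathsf Q_{i,i+1}|\ge\tau/2$. By Cauchy–Schwarz, $\sum_iq_i\ge\tau/100$.

The right side of (11) has mean $2p(1-p)\sum_iq_i$. Changing $g_i$ alters it by at most $q_{i-1}+q_i$, and $q_i\le1$. By McDiarmid's bounded-differences inequality [14], it falls below half its mean with probability at most $\exp[-p^2(1-p)^2\sum_iq_i/2]$. A union bound over integer $\tau\ge C\ln M$ and the Lipschitz estimate give (5). ∎

**Proof of (6).** We use the singular modes of $\Gamma$, as Ref. [15] does for Gaussian states, and the partial-transposition identity of Ref. [16]. Write each mode as two Majorana operators. Then

$$2O=\sum_\nu\sigma_\nu A_\nu\otimes A'_\nu,\qquad\sum_\nu\sigma_\nu^2=2\|\Gamma\|_2^2,$$

where each singular value of $\Gamma$ appears twice among the $\sigma_\nu$. Each of the families $\{A_\nu\}$ and $\{A'_\nu\}$ consists of anticommuting Hermitian involutions. The left parity operator is absorbed in $A_\nu$.

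The terms commute, so $e^{2O}=\prod_\nu(\cosh\sigma_\nu+\sinh\sigma_\nu\,A_\nu\otimes A'_\nu)$. Transposing the right factor reverses the order of the $A'_\nu$. A product of $k$ of them acquires the sign

$$(-1)^{k(k-1)/2}=\tfrac{1-i}2\,i^k+\tfrac{1+i}2\,(-i)^k.$$

The partial transpose of $e^{2O}$ is thus a combination of two products, with $\sinh$ replaced by $\pm i\sinh$. Its norm is at most

$$\sqrt2\prod_\nu(\cosh2\sigma_\nu)^{1/2}\le\sqrt2\,e^{2\|\Gamma\|_2^2}.$$

The partial transpose of a pure state with Schmidt coefficients $\lambda_1,\dots,\lambda_R$ has trace norm $(\sum_j\lambda_j)^2\le R$ [17]. By Jensen's inequality,

$$e^{2\langle O\rangle}\le\langle e^{2O}\rangle\le\sqrt2R\,e^{2\|\Gamma\|_2^2},$$

which is (6). ∎
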